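# A short proof of Gamal's theorem on orthogonal sums of unitaries, and an answer to Kérchy's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamal' proved that the property "every power bounded operator quasisimilar to $U$ is similar to $U$" passes, under uniform bounds, to orthogonal sums with hyperinvariant summands. We give a half-page proof that uses only a Banach limit and the spectral theorem. It removes the hyperinvariance assumption, needs only one of the two quasiaffinities, and improves the bound from $M^2C^3$ to $M^2C$. Separately, we show that singular unitaries need not have this property, which answers a question of Kérchy.

## 1. Known and new results

Hilbert spaces are complex, separable and nonzero, and operators are bounded. A *quasiaffinity* is an injective operator with dense range. We write $T\prec R$ if $XT=RX$ for some quasiaffinity $X$, and $T\approx R$ if $X$ can be chosen invertible. Quasisimilarity, $T\sim R$, means that $T\prec R$ and $R\prec T$. A unitary operator is *singular* if its spectral measure is singular with respect to normalized Lebesgue measure $\lambda$ on the unit circle $\mathbb T$.

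Kérchy [9] asked whether a power bounded operator that is quasisimilar to a singular unitary is similar to it. The answer is yes for polynomially bounded operators [1, 10], for atomic spectral measures [1, 13], and for rank-one perturbations of unitaries [5]. Müller and Tomilov [11] found a power bounded operator that is quasisimilar to a unitary and not similar to a contraction, but their unitary is absolutely continuous.

The main result of Gamal's paper [4] on this question is the following.

**Theorem G** ([4, Theorem 2.11]). *Let $M,C>0$, and let $U=\bigoplus_jU_j$ be an at most countable orthogonal sum of unitaries, acting on $\mathcal K=\bigoplus_j\mathcal K_j$. Suppose that for every $j$:*

*(i) if $R\sim U_j$ and $\sup_{n\ge0}\|R^n\|\le M$, then $\sup_{n\ge0}\|R^{-n}\|\le C$;*

*(ii) $\mathcal K_j$ is hyperinvariant for $U$.*

*If $T\sim U$ and $\sup_{n\ge0}\|T^n\|\le M$, then $T\approx U$ and $\sup_{n\ge0}\|T^{-n}\|\le M^2C^3$.*

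The proof in [4] applies Kérchy's theory of isometric asymptotes, including his isomorphism of hyperinvariant subspace lattices, to both $T$ and $T^*$. It shows that the two resulting families of subspaces are biorthogonal, and deduces by duality that the first is a Riesz basis. It also uses Sz.-Nagy's similarity theorem [15] and the unitary equivalence of quasisimilar unitaries. A later variant [6, Section 2] again goes through asymptotes and biorthogonal families. I know of no other proof.

We prove a stronger statement without any of these tools.

**Theorem 1.** *Let $M,C>0$, and let $U=\bigoplus_jU_j$ be an orthogonal sum of unitaries, acting on $\mathcal K=\bigoplus_j\mathcal K_j$. Suppose that for every $j$:*

*(i′) if $R\approx U_j$ and $\sup_{n\ge0}\|R^n\|\le M$, then $\sup_{n\ge0}\|R^{-n}\|\le C$.*

*Let $T$ be an operator on $\mathcal H$ with $\sup_{n\ge0}\|T^n\|\le M$, and suppose that $U\prec T$ or $T\prec U$. Then $T=S^{-1}US$ for an invertible $S$ with*
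$$\|S\|\,\|S^{-1}\|\le M^2C.$$
*In particular, $\sup_{n\ge0}\|T^{-n}\|\le M^2C$.*

Condition (i) implies (i′), and taking $R=U_j$ shows that $C\ge1$. So Theorem 1 contains Theorem G.

The idea is to compare the average size of an orbit in the past with its average size in the future. The operator that makes this comparison commutes with $U$, so its sign can be tested one summand at a time. Averaging with a Banach limit goes back to Sz.-Nagy [15] and is the basis of [9]. Past and future averages also occur in scattering theory; see [2].

Section 2 contains the entire proof. The remaining sections are complements and are not used in it. Section 3 shows that the factor $M^2$ in the similarity bound is optimal. Section 4 shows that (i) cannot be replaced by singularity of the $U_j$. This gives a negative answer to Kérchy's question, which to my knowledge was open.

**Theorem 2.** *For every $\delta>0$ there are a singular unitary $U$ and an operator $T\sim U$ such that $\sup_{n\ge0}\|T^n\|\le1+\delta$ and $T$ is not invertible.*

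## 2. Proof of Theorem 1

Condition (i′), the power bound and the conclusion are preserved under taking adjoints. We may therefore assume that $TY=YU$ for a quasiaffinity $Y:\mathcal K\to\mathcal H$. Then
$$\|YU^nx\|=\|T^nYx\|\le M\|Yx\|\qquad(x\in\mathcal K,\ n\ge0).\tag{1}$$

**Two averages.** Let $\operatorname{LIM}$ be a Banach limit, that is, a positive shift-invariant linear functional on $\ell^\infty(\mathbb N)$ with $\operatorname{LIM}1=1$. Define positive operators $A_+$ and $A_-$ on $\mathcal K$ by
$$\langle A_\pm x,y\rangle=\operatorname*{LIM}_{n}\,\langle YU^{\pm n}x,\,YU^{\pm n}y\rangle .$$
Shift invariance gives $U^*A_\pm U=A_\pm$, so both commute with $U$. Applying (1) to $x$ and to $U^{-n}x$, we obtain
$$A_+\le M^2\,Y^*Y,\qquad Y^*Y\le M^2A_- .\tag{2}$$

**The inequality $A_-\le C^2A_+$.** Let $Q$ be the spectral projection of $D=A_--C^2A_+$ for the interval $(0,\infty)$. It commutes with $U$. Fix $j$ and $\varepsilon>0$, and give $\mathcal K_j$ the equivalent Hilbert norm
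$$\|x\|_\varepsilon^2=\|YQx\|^2+\varepsilon\|x\|^2 .$$
Let $R$ be the operator $U_j$ acting in this norm. Then $R\approx U_j$, and $\|R^n\|\le M$ for $n\ge0$ by (1), since $M\ge1$. Hence (i′) gives $\|R^{-2n}\|\le C$, that is,
$$\|U^{-n}x\|_\varepsilon^2\le C^2\|U^nx\|_\varepsilon^2\qquad(x\in\mathcal K_j,\ n\ge0).$$
Letting $\varepsilon\to0$ and then applying $\operatorname{LIM}$, we get $\langle DQx,Qx\rangle\le0$. But $\langle Dy,y\rangle>0$ for every nonzero $y$ in the range of $Q$, so $Qx=0$. Thus $Q$ vanishes on every $\mathcal K_j$. Therefore $Q=0$, which means $A_-\le C^2A_+$.

**The similarity.** Together with (2), this gives
$$(MC)^{-1}\|Yx\|\le\|A_+^{1/2}x\|\le M\|Yx\|\qquad(x\in\mathcal K).$$
Since $Y$ has dense range, the formula $S(Yx)=A_+^{1/2}x$ defines an operator $S:\mathcal H\to\mathcal K$ that is bounded above by $M$ and below by $(MC)^{-1}$. Since $Y$ is injective, the self-adjoint operator $A_+^{1/2}$ is injective and so has dense range. Hence $S$ is invertible and $\|S\|\|S^{-1}\|\le M^2C$. Finally,
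$$STY=SYU=A_+^{1/2}U=UA_+^{1/2}=USY,$$
so $ST=US$. ∎

## 3. The factor $M^2$ is optimal

We show that for $C=1$ and any $M>1$, the bound $\|S\|\|S^{-1}\|\le M^2$ cannot be lowered.

Let $1<m<M$, let $p$ be an odd prime, and put $\omega=e^{2\pi i/p}$. The operator $U=\operatorname{diag}(\omega^k)_{k=0}^{p-1}$ is a sum of one-dimensional unitaries, which satisfy (i) with $C=1$. By the quadratic Gauss sum, the unit vectors $u=p^{-1/2}(1)_k$ and $v=p^{-1/2}(\omega^{k^2})_k$ satisfy $|\langle U^nu,v\rangle|=p^{-1/2}$ for all $n\in\mathbb Z$.

Let $T$ be $U$ acting in the Hilbert norm
$$\|x\|_*^2=\|x\|^2+(m^2-1)|\langle x,u\rangle|^2-(1-m^{-2})|\langle x,v\rangle|^2\ \ge\ m^{-2}\|x\|^2 .$$
The sum of the projections onto two unit vectors $g,g'$ has norm $1+|\langle g,g'\rangle|$. Hence
$$\|U^nx\|_*^2-m^2\|x\|_*^2\le(m^2-1)\bigl(|\langle x,U^{-n}u\rangle|^2+|\langle x,v\rangle|^2-\|x\|^2\bigr)\le m^4p^{-1/2}\|x\|_*^2 .$$
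So $\sup_n\|T^n\|\le M$ for large $p$.

Any $S$ with $ST=US$ is a diagonal matrix, so $\|Su\|=\|Sv\|$. If $S$ is invertible, it follows that $\|S\|\|S^{-1}\|\ge\|u\|_*/\|v\|_*$. This ratio tends to $m^2$ as $p\to\infty$, and $m$ can be taken arbitrarily close to $M$.

## 4. Kérchy's question

Let $(e_m)$ be the standard basis of $\ell^2(\mathbb Z)$. Let $P$ be the orthogonal projection onto the closed span of $\{e_m:m\ge0\}$, and put $P^\perp=I-P$.

**Proposition 3.** *For $0<a\le1/2$ there is a singular unitary $W$ on $\ell^2(\mathbb Z)$ such that $We_{-1}=e_0$ and $\|P^\perp W^nP\|\le11a$ for all $n\ge0$.*

**Proof of Theorem 2.** Put $Y_a=P^\perp+\sqrt a\,P$ and $T_a=Y_aWY_a^{-1}$. Then
$$T_a^n=\bigl(PW^nP+P^\perp W^nP^\perp\bigr)+\bigl(a^{1/2}PW^nP^\perp+a^{-1/2}P^\perp W^nP\bigr).$$
Hence $\|T_a^n\|\le1+11\sqrt a$ for $n\ge0$, while $T_ae_{-1}=\sqrt a\,e_0$.

Let $a$ run through a sequence tending to $0$ with $11\sqrt a\le\delta$. Put $T=\bigoplus T_a$, and let $U$ be the orthogonal sum of the corresponding operators $W$. Then $U$ is singular, $\|T^n\|\le1+\delta$ for $n\ge0$, and $T$ is not bounded below. The quasiaffinities $\bigoplus Y_a$ and $\bigoplus\sqrt a\,Y_a^{-1}$ show that $T\sim U$. ∎

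To construct $W$ we couple the two halves of the bilateral shift at sparse places, in the spirit of Foguel's operator [3] and Pearson's potentials [12]. The result is a CMV matrix with sparse coefficients. Singularity of such matrices is a known phenomenon [14, Chapter 12], but we prove all that we need. Step 3 uses a form of Kato's smoothness estimate [8].

**Proof of Proposition 3.** Let $Ve_m=e_{m+1}$ and $c=\sqrt{1-a^2}$. For $m\ge0$ put $F_m=\operatorname{span}\{e_m,e_{-m-1}\}$. Let $G_m$ be the identity on $F_m^\perp$ and the rotation
$$G_me_m=ce_m+ae_{-m-1},\qquad G_me_{-m-1}=-ae_m+ce_{-m-1}$$
on $F_m$. The planes $F_m$ are pairwise orthogonal, and $\|G_m-I\|=\sqrt{2-2c}\le2a$.

Let $N_0=0$. For integers $N_k>2N_{k-1}$, to be chosen in Step 2, put
$$W_0=V,\qquad W_k=VG_{N_1}\cdots G_{N_k},\qquad W=V\prod_{k\ge1}G_{N_k}.$$
These operators are unitary, and $We_{-1}=e_0$ because $F_0$ is not rotated. Moreover,
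$$W_k^{n}e_m=e_{m+n},\qquad W_k^{-n}e_{-m}=e_{-m-n}\qquad(m>N_k,\ n\ge0).\tag{3}$$
In particular, for $m>N_k$ each of the vectors $e_{\pm m}$ is *wandering* for $W_k$: its two-sided orbit is orthonormal.

*Step 1: spectral measures.* Put $(a_m,c_m)=(a,c)$ if $m\in\{N_1,N_2,\dots\}$, and $(a_m,c_m)=(0,1)$ otherwise. By the definition of $W$,
$$c_me_{m+1}=We_m-a_me_{-m},\qquad c_me_{-m-1}=W^{-1}e_{-m}-a_me_m\qquad(m\ge0).$$
Define trigonometric polynomials on $\mathbb T$ by
$$\varphi_0=1,\qquad c_m\varphi_{m+1}=z\varphi_m-a_m\overline{\varphi_m}.\tag{4}$$
They have no zeros on $\mathbb T$, since $a<1$. By induction, $e_m=\varphi_m(W)e_0$ and $e_{-m}=\overline{\varphi_m}(W)e_0$. Thus $W$ is unitarily equivalent to multiplication by $z$ on $L^2(\mu)$, where $\mu$ is the spectral measure of $e_0$, and $\int|\varphi_m|^2d\mu=1$.

Put $f_k=\varphi_{N_k+1}$; this function depends only on $N_1,\dots,N_k$. The same argument represents $W_k$ on a space $L^2(\mu_k)$, with $e_{N_k+1}$ corresponding to $f_k$. This vector is wandering, so $|f_k|^2d\mu_k=d\lambda$. Hence $\mu_k\ll\lambda$, and $W_k^n\to0$ weakly by the Riemann–Lebesgue lemma.

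By (3), the nonzero matrix entries of $P^\perp W_k^nP$, $n\ge0$, have both indices in $[-N_k,N_k]$. Therefore
$$\lim_{n\to\infty}\|P^\perp W_k^nP\|=0 .\tag{5}$$

*Step 2: choice of $N_k$, and singularity.* The function $h(\zeta)=c/|1-a\zeta|$ on $\mathbb T$ is nonconstant and $\int h^2d\lambda=1$. So we can fix $q$ with $\int h\,d\lambda<q<1$.

Suppose $N_0,\dots,N_{k-1}$ are chosen. By (4),
$$|f_k|^{-1}=|f_{k-1}|^{-1}\,h(\bar z^{2N_k}b),\qquad b=z^{2N_{k-1}+1}\,\overline{f_{k-1}}/f_{k-1}.$$
Here $b$ is unimodular and does not depend on $N_k$. Approximating $h$ uniformly by trigonometric polynomials and using the Riemann–Lebesgue lemma, we see that
$$\int|f_k|^{-1}d\lambda\longrightarrow\int h\,d\lambda\int|f_{k-1}|^{-1}d\lambda\qquad(N_k\to\infty).$$
By this and (5), we can choose $N_k>2N_{k-1}$ so large that
$$\int|f_k|^{-1}d\lambda\le q\int|f_{k-1}|^{-1}d\lambda,\qquad \|P^\perp W_{k-1}^nP\|\le a\quad(n\ge N_k/2).\tag{6}$$

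Then $\sum_k\int|f_k|^{-1}d\lambda<\infty$, so $|f_k|\to\infty$ almost everywhere for $\lambda$. On the other hand $\int|f_k|^2d\mu=1$, so Fatou's lemma gives $\liminf|f_k|<\infty$ almost everywhere for $\mu$. Hence $\mu\perp\lambda$, and $W$ is singular.

*Step 3: the norm estimate.* Let $B$ and $B'=BG$ be unitaries, and let $E$ be an orthogonal projection with $G-I=E(G-I)E$. Suppose that
$$\sum_{i=0}^{n-1}\|EZ^ix\|^2\le\kappa\|x\|^2\qquad\text{for all }x\text{ and for }Z=B,\ B'.$$
The telescoping identity $B^{-n}(B')^n-I=\sum_{i=0}^{n-1}B^{-i}(G-I)(B')^i$ and the Cauchy–Schwarz inequality then give
$$\|(B')^n-B^n\|\le\kappa\|G-I\|.$$
We apply this twice.

First take $B=W_{k-1}$ and $B'=W_k$, and let $E$ project onto $F_N$, where $N=N_k$. By (3), the vectors $e_{-N-1}$ and $e_N$ are wandering for $W_{k-1}$. The vectors $e_{-N-1}$ and $W_k^{-1}e_{N+1}=ce_N-ae_{-N-1}$ are wandering for $W_k$. In each case we have two wandering unit vectors $g,g'\in F_N$ with $|\langle g,g'\rangle|\le1/2$, so that
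$$\|Ey\|^2\le2\bigl(|\langle y,g\rangle|^2+|\langle y,g'\rangle|^2\bigr)\qquad\text{for all }y.$$
By Bessel's inequality we can take $\kappa=4$. Thus
$$\|W_k^n-W_{k-1}^n\|\le8a\qquad(k\ge1,\ n\ge0).\tag{7}$$

Next take $B=W_k$, $B'=W$ and $n\le N_{k+1}/2$, and let $E$ project onto $F=\bigoplus_{l>k}F_{N_l}$. For $l>k$ and $1\le i<n$ we have
$$V^iF_{N_l}\subset F_{N_l-i}\oplus F_{N_l+i},\qquad N_{l-1}<N_l-i<N_l<N_l+i<N_{l+1}.$$
So $V^iF$ is orthogonal to all the rotated planes. The rotations map $F$ onto itself, so by induction $Z^iF=V^iF\perp F$ for $Z=W_k,W$ and $1\le i<n$. The spaces $Z^{-i}F$, $0\le i<n$, are therefore pairwise orthogonal, and we can take $\kappa=1$. Thus
$$\|W^n-W_k^n\|\le2a\qquad(k\ge0,\ 0\le n\le N_{k+1}/2).\tag{8}$$

If $0\le n\le N_1/2$, then (8) and $P^\perp V^nP=0$ give $\|P^\perp W^nP\|\le2a$. Otherwise $N_k/2\le n\le N_{k+1}/2$ for some $k\ge1$, and (6), (7) and (8) give
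$$\|P^\perp W^nP\|\le a+8a+2a=11a.\qquad∎$$
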